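\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,geometry,hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{criterion}{Criterion}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title{Tangent products of Dirac structures and the Osgood condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frejlich and Mart\'inez Torres proved that, if the tangent product $L\star R$ of two Dirac structures is smooth, then the leaves of $L$ and $R$ meet cleanly, and their intersections are the leaves of $L\star R$. We determine exactly how much regularity this requires. It holds, for any number of factors, whenever the product has a modulus of continuity satisfying Osgood's condition, and the partitions by leaves are then simultaneously locally trivial. It fails for every other modulus: paths of the product may jump between leaves, and two leaves may meet along an arbitrary closed set.

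We also find the threshold for real-analytic Dirac structures, which is a different one. Finally, we characterize the pairs that admit a simultaneous splitting, and show that a smooth product does not guarantee one.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Dirac structure} on a manifold $M$ is an involutive Lagrangian subbundle of $\TT M=TM\oplus T^*M$. It decomposes $M$ into \emph{leaves}, each carrying a closed two-form. Two Dirac structures $L$ and $R$ can be multiplied, point by point, by intersecting the tangent spaces to their leaves and adding the two-forms. The outcome is the \emph{tangent product}
\[
 L\star R=\{u+\xi+\eta \mid u+\xi\in L,\ u+\eta\in R\},
\]
studied in \cite{ABM,Gualtieri,FMT}. It is a family of Lagrangian subspaces, but it is often not smooth. For instance, take the Poisson structures on the $(y,z)$-plane with coefficients $y^2$ and $z^2$. Their product has coefficient $y^2z^2/(y^2+z^2)$, which is $C^1$ and not $C^2$.

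One would like the leaves of $L\star R$ to be the intersections of the leaves of $L$ and $R$. Such statements cannot be taken for granted: Brambila, Frejlich and Mart\'inez Torres \cite{BFT} showed that a leaf of the Dirac structure induced on a submanifold can \emph{jump} between ambient leaves. Cardona and Gironella \cite{CG} proved that a submanifold always meets the leaves of a singular foliation cleanly on an open, dense set of its points, but this says nothing about the remaining ones. For tangent products, the known result is that of Frejlich and Mart\'inez Torres \cite[Theorem A]{FMT}: \emph{if $L\star R$ is smooth, then the leaves of $L$ and $R$ meet cleanly, and the components of their intersections are the leaves of $L\star R$.}

The purpose of this note is to find the optimal hypothesis for that theorem. Recall that a modulus of continuity $\mu$ satisfies \emph{Osgood's condition} if
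\[
 \int_0^1\frac{\dd r}{\mu(r)}=\infty .
\]
This covers $C^1$, Lipschitz and log-Lipschitz regularity. Our first result weakens the hypothesis of \cite{FMT} and strengthens its conclusion:

\begin{theorema}
Suppose that the tangent product $K=L_1\star\cdots\star L_n$ of Dirac structures has an Osgood modulus of continuity. Then the leaves of the factors meet cleanly, the components of their intersections are the leaves of $K$, and along these the partitions of $M$ by leaves of $L_1,\dots,L_n$ are simultaneously locally trivial.
\end{theorema}

No assumption is made on partial products, and the leaves of $K$ are $C^\infty$ although $K$ is not. For cleanness and local triviality it is even enough that the distribution $\pr_T(K)$ be spanned by vector fields with an Osgood modulus, which allows $K$ to be discontinuous.

It is natural to hope that continuity of the product is all that matters. Our main result shows that Theorem A cannot be extended to a single further modulus:

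\begin{theoremb}
Fix a modulus of continuity $\mu$ and a dimension $m\geqslant3$. The following are equivalent:
\begin{enumerate}[i)]
\item $\mu$ satisfies Osgood's condition;
\item on $m$-manifolds, if $L\star R$ has modulus $\mu$, then the leaves of $L$ and $R$ meet cleanly;
\item on $m$-manifolds, if $L\star R$ has modulus $\mu$, then each of its leaves lies in a leaf of $L$ and in a leaf of $R$.
\end{enumerate}
When they fail, every closed subset of $\R^{m-2}$ is the intersection of a leaf of $L$ and a leaf of $R$, for some pair whose product has modulus $\mu$.
\end{theoremb}

Here $L$ and $R$ are always $C^\infty$. The remaining dimensions are settled too: for $m=2$, iii) is still equivalent to i), while ii) holds for every $\mu$, and for $m=1$ there is nothing to prove. Analytic structures obey a different law:

\begin{theoremc}
For real-analytic Dirac structures in dimension $m\geqslant 3$, condition \emph{ii)} holds exactly when $\liminf_{r\to0}\mu(r)/r^\sigma=0$ for every $\sigma<1$.
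\end{theoremc}

Lastly, we ask whether the local triviality in Theorem A can be promoted from the leaves to the Dirac structures themselves, as in the splitting theorem for a single Dirac structure \cite{Blohmann,BLM}.

\begin{theoremd}
Two Dirac structures split simultaneously at a point exactly when the vector fields that lift to sections of both span $\pr_T(L\star R)$ at that point. This may fail even if $L\star R$ is a Dirac structure.
\end{theoremd}

Theorems B and C concern regularity classes; an individual pair with a rougher product may well have clean intersections. For an individual pair with continuous product, Criterion \ref{crit} gives a necessary and sufficient condition. We do not give a general criterion for the \emph{smoothness} of $L\star R$. Example \ref{ex:any} shows that there is none in terms of the leaves and of the Taylor series at singular points.

The analytic tools behind Theorem A are classical: Osgood's uniqueness theorem \cite{Osgood}, the invariance principle of Bony and Brezis \cite{Bony,Brezis,Redheffer}, and trivialization by composing flows, as in \cite{Stefan,Verdier}. Frobenius theorems for rough distributions, under suitable involutivity hypotheses, are proved in \cite{MM,LTW,Yao}; we use neither these theorems nor such hypotheses. The sharpness of Osgood's condition for ordinary differential equations is also classical. The point of Theorem B is that the bad equations can be produced by multiplying smooth Dirac structures.

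\section{Lagrangian families and moduli of continuity}

We first fix notation, which follows \cite{FMT}; see \cite{Bursztyn} for background. Throughout, $m=\dim M$, and Dirac structures are $C^\infty$.

A {\bf Lagrangian family} $K\subset\TT M$ is a choice of subspace $K_x\subset\TT_xM$ for each $x$, Lagrangian for the pairing $\langle u+\xi,v+\eta\rangle=\xi(v)+\eta(u)$. Such a subspace amounts to a subspace $E=\pr_T(K_x)$ of $T_xM$ and a two-form $\omega\in\wedge^2E^*$, through
\begin{equation}\label{eq:pointwise}
 K_x=\{u+\xi \mid u\in E,\ \xi|_E=\iota_u\omega\}.
\end{equation}
The parity of $\dim E$ tells apart the two components of the Lagrangian Grassmannian, so it is locally constant if $K$ is continuous. In terms of \eqref{eq:pointwise}, the {\bf pullback} by a map $f$ and the {\bf tangent product} read
\[
 f^!(E,\omega)=(f_*^{-1}E,f^*\omega),\qquad (E_1,\omega_1)\star(E_2,\omega_2)=(E_1\cap E_2,\omega_1+\omega_2).
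\]
Thus $\star$ is associative and commutes with pullbacks. The product with the graph of a two-form $\beta$ is the {\bf gauge transformation} $\mathcal R_\beta(K)=\Gr(\beta)\star K$.

We use two facts from \cite[Proposition 1 and Criterion 1]{FMT}. A smooth tangent product of Dirac structures is Dirac. If $\pr_T(L)+\pr_T(R)$ has locally constant rank, then $L\star R$ is smooth, and its smooth sections have the form $u+\xi+\eta$ with $u+\xi\in\Gamma(L)$ and $u+\eta\in\Gamma(R)$.

The leaves $S$ of a Dirac structure $L$ are initial submanifolds with $TS=\pr_T(L)|_S$, and \eqref{eq:pointwise} defines a closed two-form $\omega_S$ on each. A {\bf plaque} of $S$ is an open subset of $S$ which is embedded in $M$.

\begin{definition}
Leaves $S_1,\dots,S_n$ of Dirac structures $L_1,\dots,L_n$ meet {\bf cleanly at} a common point $x$ if there are plaques $x\in P_j\subset S_j$ such that $P=\bigcap P_j$ is an embedded submanifold, with $T_pP=\bigcap T_pP_j$ for all $p\in P$. They meet {\bf cleanly} if they do so at every common point.
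\end{definition}

We give $\bigcap S_j$ the topology induced from $S_1\times\cdots\times S_n$. If the leaves meet cleanly, the sets $P$ make each connected component of $\bigcap S_j$ an immersed submanifold, which is initial because the $S_j$ are.

A {\bf modulus} is a continuous, concave, nondecreasing function $\mu:[0,\infty)\to[0,\infty)$ which vanishes only at $0$. It is subadditive, and $\mu(r)/r$ is nonincreasing. In particular,
\begin{equation}\label{eq:concave}
 \mu(s)\min\{1,r/s\}\leqslant\mu(r),\qquad r,s>0.
\end{equation}
A map $f$ is {\bf of class $C^\mu$} if locally $|f(p)-f(q)|\leqslant C\mu(|p-q|)$ for some constant $C$. This class contains the locally Lipschitz maps, and it is stable under composition with smooth maps on either side.

\begin{definition}
A Lagrangian family is {\bf of class $C^\mu$} if it has local frames of class $C^\mu$. A family of subspaces $D\subset TM$, of possibly varying dimension, is {\bf $\mu$-spanned} if every vector in $D$ is a value of some local $C^\mu$ section of $D$.
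\end{definition}

If $K$ is of class $C^\mu$, then $\pr_T(K)$ is $\mu$-spanned. For a continuous $K$, a {\bf $K$-path} is a continuous map $a:[0,1]\to K$ whose base curve $c$ is $C^1$ and satisfies $\dot c=\pr_T(a)$. The {\bf leaf} of $K$ through $x$ is the set of endpoints of $K$-paths starting at $x$. All our results remain true if $K$-paths are required to be smooth, with the exception of Criterion \ref{crit}, whose proof uses continuous ones.

We call $\mu$ {\bf Osgood} if $\int_0^1\dd r/\mu(r)=\infty$.

\begin{lemma}[Osgood \cite{Osgood}]\label{lem:osgood}
Let $\mu$ be Osgood, and let $\rho\geqslant0$ be a Lipschitz function on an interval, with $|\rho'|\leqslant C\mu(\rho)$ almost everywhere. If $\rho$ vanishes somewhere, then it vanishes identically.
\end{lemma}
\begin{proof}
Otherwise some component of $\{\rho>0\}$ has an endpoint at which $\rho=0$. On that component $s\mapsto\int_{\rho(s)}^1\dd r/\mu(r)$ is $C$-Lipschitz, yet it tends to infinity at the endpoint.
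\end{proof}

A continuous vector field has integral curves by Peano's theorem. If it is of class $C^\mu$ with $\mu$ Osgood, they are unique by Lemma \ref{lem:osgood}, and therefore form a continuous local flow \cite[Chapter V, Theorem 2.1]{Hartman}.

\section{Cleanness of rough tangent products}

In this section $L_1,\dots,L_n$ are Dirac structures on $M$, and $S_j(x)$ is the leaf of $L_j$ through $x$. We set
\[
 K=L_1\star\cdots\star L_n,\qquad D=\pr_T(K),\qquad\text{so that}\quad D_x=\bigcap_jT_xS_j(x),
\]
and we write $W(x)$ for the connected component of $x$ in $\bigcap_jS_j(x)$. Two lemmas are needed. The first forbids jumps, and the second derives cleanness from their absence.

\begin{lemma}\label{lem:nojump}
Let $L$ be a Dirac structure, $\mu$ an Osgood modulus and $c$ a $C^1$ curve. Suppose that, near each instant,
\[
 \dot c(s)=\sum_ib_i(s)\,v_i(c(s)),
\]
for finitely many continuous functions $b_i$ and local $C^\mu$ sections $v_i$ of $\pr_T(L)$. Then $c$ lies in a single leaf of $L$, and is continuous as a map into that leaf.
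\end{lemma}
\begin{proof}
Fix $s_0$, and let $S$ be the leaf through $c(s_0)$. On a small box around $c(s_0)$, choose coordinates $(w,F)$ in which $\{F=0\}$ is a plaque of $S$. The map $\dd F(v_i)$ is of class $C^\mu$, and it vanishes at the points $(w,0)$ because $v_i$ is tangent to $S$. Hence
\[
 |\dd F(v_i)|\leqslant C\mu(|F|).
\]
So Lemma \ref{lem:osgood} applies to $\rho=|F\circ c|$ near $s_0$, and $c$ stays in the plaque near $s_0$. This gives continuity into $S$, and shows that the leaf containing $c(s)$ is locally constant in $s$.
\end{proof}

\begin{lemma}\label{lem:clean}
Let $v_1,\dots,v_k$ be continuous sections of $D$ near $x$, whose values at $x$ form a basis of $D_x$. Suppose that each integral curve of each combination $\sum b_iv_i$ with continuous coefficients is, for every $j$, a continuous curve in a leaf of $L_j$. Then $S_1(x),\dots,S_n(x)$ meet cleanly at $x$.

Moreover, every point near $x$ in $\bigcap S_j(x)$ is joined to $x$ by an integral curve of such a combination, which may be taken of class $C^\mu$ if the $v_i$ are.
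\end{lemma}
\begin{proof}
Choose a neighborhood $U$ of $x$ and submersions $F_j$ on $U$ such that $P_j=F_j^{-1}(0)$ is a plaque of $S_j(x)$ through $x$. Since $\bigcap\ker\dd_xF_j=D_x$, we can select $m-k$ of the components of $F_1,\dots,F_n$ to form a map $G$ with $\ker\dd_xG=D_x$. Shrinking $U$, complete $G$ to coordinates $(t_1,\dots,t_k,G)$ centered at $x$. Then
\[
 \bigcap_jP_j\subset Z:=\{G=0\}.
\]
The matrix $\dd t_l(v_i)$ is invertible near $x$. Multiplying by its inverse, which preserves the regularity of the $v_i$, we may assume that
\begin{equation}\label{eq:normal}
 \dd t_l(v_i)=\delta_{il}.
\end{equation}

For every small $\tau\in\R^k$, Peano's theorem gives an integral curve $c:[0,1]\to U$ of $\sum\tau_iv_i$ with $c(0)=x$. By \eqref{eq:normal}, $t(c(1))=\tau$. The curve is continuous in $S_j(x)$, and $P_j$ is open in $S_j(x)$ and closed in $U$, so $c$ stays in $P_j$. Hence $c(1)$ lies in $\bigcap P_j\subset Z$, and it must be the point $(\tau,0)$.

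This proves that $\bigcap P_j=Z$ near $x$, as well as the last assertion. At the points $p$ of $Z$ near $x$ we then have
\[
 T_pZ\subset\bigcap_jT_pP_j\subset\ker\dd_pG=T_pZ.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:clean}
Let $\mu$ be Osgood, and suppose that $D$ is $\mu$-spanned.
\begin{enumerate}
\item The leaves of $L_1,\dots,L_n$ meet cleanly. Each $W(x)$ is an initial submanifold with $TW(x)=D|_{W(x)}$, and it is the orbit of $x$ under the flows of local $C^\mu$ sections of $D$. The pullback of $K$ to $W(x)$ is the graph of the closed two-form $\sum_j\omega_{S_j(x)}|_{W(x)}$.
\item For each $x$ there are a submanifold $N\ni x$ with $T_xN\oplus D_x=T_xM$, an open ball $B\subset\R^{\dim D_x}$ centered at $0$, and a homeomorphism $\Phi$ from $B\times N$ onto a neighborhood of $x$, with
\[
 \Phi(0,y)=y,\qquad \Phi(B\times\{y\})\subset W(y),\qquad y\in N.
\]
In particular, $\Phi^{-1}(S)=B\times(S\cap N)$ for every leaf $S$ of every $L_j$. The maps $\Phi$ can be chosen to be diffeomorphisms if and only if $D$ is spanned by smooth vector fields.
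\end{enumerate}
If $K$ itself is of class $C^\mu$, then in addition:
\begin{enumerate}
\setcounter{enumi}{2}
\item $W(x)$ is the leaf of $K$ through $x$.
\item On each leaf of $L_j$, the product of the other factors induces a Lagrangian family of class $C^\mu$, which is smooth if $K$ is.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove the four items in turn.

\smallskip
\noindent\emph{Step 1. Intersections of leaves.} Choose $C^\mu$ sections $v_1,\dots,v_k$ of $D$ which give a basis of $D_x$. Since $D\subset\pr_T(L_j)$, Lemma \ref{lem:nojump} verifies the hypothesis of Lemma \ref{lem:clean}, so the leaves meet cleanly at $x$.

By Lemma \ref{lem:nojump}, an integral curve of a $C^\mu$ section of $D$ is continuous in an intersection of leaves, so the orbit of $x$ lies in $W(x)$. By Lemma \ref{lem:clean}, the orbits contained in $W(x)$ are open in it. As $W(x)$ is connected, it is a single orbit. The assertion on two-forms follows from the pointwise description of $\star$.

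\smallskip
\noindent\emph{Step 2. Local triviality.} Take coordinates $(t,G)$ as in Lemma \ref{lem:clean}, and normalize the $v_i$ by \eqref{eq:normal}. Let $\varphi_i^s$ be the flow of $v_i$, put $N=\{t=0\}$, and define
\[
 \Phi(\tau,y)=\varphi_k^{\tau_k}\circ\cdots\circ\varphi_1^{\tau_1}(y).
\]
By \eqref{eq:normal}, $t(\Phi(\tau,y))=\tau$. Hence, near $(0,x)$, the map $\Phi$ has the continuous inverse
\[
 p\longmapsto\Big(t(p),\ \varphi_1^{-t_1(p)}\circ\cdots\circ\varphi_k^{-t_k(p)}(p)\Big).
\]
After shrinking $N$ and choosing $B$ small, $\Phi$ is a homeomorphism onto an open set, and $\Phi(\tau,y)\in W(y)$ by Step 1. If the $v_i$ are smooth, so are $\Phi$ and its inverse. Conversely, if a diffeomorphism $\Phi$ has the stated properties, then the $\Phi_*\partial_{\tau_i}$ are smooth sections of $D$ which span $D_x$.

\smallskip
\noindent\emph{Step 3. Leaves of $K$.} Expanding a $K$-path in local $C^\mu$ frames of $K$, we see that Lemma \ref{lem:nojump} applies to its base curve, for each $L_j$. So $K$-paths starting at $x$ stay in $W=W(x)$. Conversely, by item 1 and \eqref{eq:pointwise},
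\[
 K|_W=\{u+\xi\mid u\in TW,\ \xi|_{TW}=\iota_u\omega_W\},\qquad \omega_W=\sum_j\omega_{S_j(x)}|_W.
\]
This is a smooth vector bundle over $W$ which surjects onto $TW$. Therefore every smooth curve in $W$ is covered by a smooth $K$-path.

\smallskip
\noindent\emph{Step 4. Induced families.} Let $i:S\to M$ be a leaf of $L_j$. Since $D|_S\subset TS$, the formula $u+\xi\mapsto u+i^*\xi$ defines a $C^\mu$ bundle map $K|_S\to\TT S$. Its image $i^!(K)$ has constant rank, and is thus of class $C^\mu$. The family induced by the other factors is $\mathcal R_{-\omega_S}\,i^!(K)$. The same argument applies in the smooth case.
\end{proof}

For $n=2$ and smooth $K$, items 1, 3 and 4 give back \cite[Theorem 1]{FMT}.

\begin{remark}
Items 1 and 2 also cover discontinuous products. Let $L$ be the graph of $x_1\partial_{x_1}\wedge\partial_{x_2}$ on $\R^2$, and $R$ the foliation by the lines $x_1=\text{constant}$. It is shown in \cite[Section 4]{FMT} that $L\star R$ jumps along $x_1=0$. However, $D$ is spanned by the smooth vector field $x_1\partial_{x_2}$.
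\end{remark}

The two lemmas also give an exact condition for any individual continuous product.

\begin{criterion}\label{crit}
Suppose that $K$ is continuous. The following are equivalent:
\begin{enumerate}[i)]
\item the leaves of $L_1,\dots,L_n$ meet cleanly, and the $W(x)$ are the leaves of $K$;
\item the rank of each $\pr_T(L_j)$ is constant along every $K$-path.
\end{enumerate}
\end{criterion}
\begin{proof}
Clearly i) implies ii). Assume ii), and let $c$ be the base curve of a $K$-path. The map $\pr_T:c^*L_j\to c^*TM$ has constant rank, so $\dot c$ has a continuous lift to $L_j$. Expanding this lift in smooth frames of $L_j$ and applying Lemma \ref{lem:nojump} with $\mu(r)=r$, we find that $c$ is a continuous curve in a leaf of $L_j$. Hence Lemma \ref{lem:clean} applies to the tangent parts of suitable continuous sections of $K$, and the leaves meet cleanly. It also follows that $K$-paths starting at $x$ stay in $W(x)$, and they reach all of $W(x)$ as in Step 3.
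\end{proof}

\section{Sheared Dirac structures}

All our examples come from one construction. Give $\R^k\times\R^2$, $k\geqslant0$, the coordinates $(t_1,\dots,t_k,y,z)$. To a function $f$ and a one-form $\alpha=\sum\alpha_i\,\dd t_i$ on this space, neither assumed continuous, we attach the Lagrangian family
\[
 \Lambda(f,\alpha)=\big\langle\,\partial_{t_i}+\alpha_i\partial_y\ \ (1\leqslant i\leqslant k),\quad f\partial_y+\dd z,\quad -f\partial_z+\dd y-\alpha\,\big\rangle .
\]
The displayed sections form a frame, so $\Lambda(f,\alpha)$ is of class $C^\mu$ if $f$ and $\alpha$ are. With $H_\alpha=\ker(\dd y-\alpha)\cap\ker\dd z$, we have
\begin{equation}\label{eq:cases}
 \Lambda(f,\alpha)=\begin{cases}
 \Gr\big(\tfrac1f(\dd y-\alpha)\wedge\dd z\big)&\text{where }f\neq0,\\[2pt]
 H_\alpha\oplus H_\alpha^\circ&\text{where }f=0.
 \end{cases}
\end{equation}

If $f_0=f_0(y,z)$ is smooth, then $\Lambda(f_0,0)$ is the product of $T\R^k$ with the graph of the Poisson structure $f_0\,\partial_z\wedge\partial_y$, and so it is Dirac. Let $\phi=\phi(t,z)$ be smooth, and put $\dd_t\phi=\sum\partial_{t_i}\phi\,\dd t_i$. By \eqref{eq:cases}, the pullback of $\Lambda(f_0,0)$ under the shear $(t,y,z)\mapsto(t,y-\phi,z)$ is the Dirac structure
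\[
 \Lambda\big(f_0(y-\phi,z),\,\dd_t\phi\big).
\]
Its leaves are the components of the open set where $f_0(y-\phi,z)\neq0$, together with the graphs $\{y=y_0+\phi(t,z_0),\ z=z_0\}$, one for each zero $(y_0,z_0)$ of $f_0$.

\begin{lemma}\label{lem:product}
Suppose that at every zero of $f+g$ we have $f=g=0$ and $\alpha=\beta$. Then $\Lambda(f,\alpha)\star\Lambda(g,\beta)=\Lambda(h,\gamma)$, where
\[
 h=\frac{fg}{f+g},\qquad\gamma=\frac{g\alpha+f\beta}{f+g}
\]
away from the zeros of $f+g$, and $h=0$, $\gamma=\alpha$ at these zeros.
\end{lemma}
\begin{proof}
We use \eqref{eq:cases}. Where $fg\neq0$ the two-forms add, and $1/f+1/g=1/h$, $\alpha/f+\beta/g=\gamma/h$. Where $f=0\neq g$, the two-form of the second factor vanishes on $H_\alpha\subset\ker\dd z$, so the product is $\Lambda(0,\alpha)$, as the formulas assert. The case $g=0\neq f$ is symmetric. Where $f=g=0$, both factors and their product equal $H_\alpha\oplus H_\alpha^\circ$.
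\end{proof}

The next proposition converts a differential inequality into regularity of a product. The modulus in it is arbitrary.

\begin{proposition}\label{pro:shear}
Let $\phi(t,z)\geqslant0$ be smooth, and suppose that on each compact set $|\dd_t\phi|\leqslant C\mu(\phi)$ for some $C$. Then the Dirac structures
\[
 L=\Lambda(y^2,0),\qquad R=\Lambda\big((y-\phi)^2,\dd_t\phi\big)
\]
have a tangent product of class $C^\mu$, which is smooth outside $\{y=\phi=0\}$.
\end{proposition}
\begin{proof}
As $\phi\geqslant0$, its differential vanishes wherever $\phi$ does. So Lemma \ref{lem:product} applies, and $L\star R=\Lambda(h,\gamma)$ with $h,\gamma$ smooth outside $\{y=\phi=0\}$. Explicitly,
\[
 h=\frac{y^2(y-\phi)^2}{y^2+(y-\phi)^2},\qquad
 \gamma=\begin{cases}\theta(y/\phi)\,\dd_t\phi&\text{if }\phi>0,\\0&\text{if }\phi=0,\end{cases}\qquad
 \theta(s)=\frac{s^2}{s^2+(s-1)^2}.
\]
As a function of $(y,\phi)$, $h$ is homogeneous of degree two and smooth off the origin, so $h$ is $C^1$. To estimate $\gamma$, we work on a compact box, and use that $\theta(s)$, $\theta'(s)$ and $s\theta'(s)$ are bounded on $\R$.

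Fix $(t,z)$ with $\phi>0$. By the hypothesis and \eqref{eq:concave},
\[
 |\gamma(t,y,z)-\gamma(t,y',z)|\leqslant C\mu(\phi)\min\{1,|y-y'|/\phi\}\leqslant C\mu(|y-y'|).
\]
If $\phi=0$ at $(t,z)$, the left-hand side vanishes.

Now fix $y$, and let $\partial$ be a partial derivative in $(t,z)$. Where $\phi>0$,
\[
 \partial\gamma=\theta(y/\phi)\,\partial(\dd_t\phi)-\frac y\phi\,\theta'(y/\phi)\,\frac{\partial\phi}{\phi}\,\dd_t\phi .
\]
This is bounded, uniformly in $y$, by Glaeser's inequality $|\nabla\phi|^2\leqslant C\phi$ \cite{Glaeser}. (The inequality follows from $0\leqslant\phi(p-s\nabla\phi)\leqslant\phi(p)-\tfrac s2|\nabla\phi|^2$, valid on the box for a fixed small $s>0$.) Since $|\gamma|\leqslant|\dd\phi|$, the form $\gamma$ is continuous at the zeros of $\phi$, and it vanishes there. So $\gamma$ is Lipschitz in $(t,z)$, uniformly in $y$. Together, the two estimates show that $\gamma$ is of class $C^\mu$.
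\end{proof}

\subsection*{Products to which Theorem \ref{thm:clean} applies}
In the next two examples Theorem \ref{thm:clean} applies, and yet $D$ is not spanned by smooth vector fields. The first is modeled on Whitney's four planes with varying cross-ratio \cite{Whitney}.

\begin{example}
Let $k=1$ and $|t|<1$, and consider the polynomial Dirac structures
\[
 L=\Lambda(y^2z^2,0),\qquad R=\Lambda\big(((y-tz)^2-z^2)^2,\ z\,\dd t\big).
\]
Here $f+g$ vanishes only on the $t$-axis. In Lemma \ref{lem:product}, $h$ and $\gamma$ are smooth off that axis and homogeneous in $(y,z)$, of degrees $4$ and $1$. So $L\star R$ is locally Lipschitz.

We have $D_0=\langle\partial_t\rangle$, but no $C^1$ section $v$ of $D$ near the origin has $\dd t(v)=1$. Indeed, $v$ would be tangent to the surfaces $y=0$, $z=0$ and $y=(t\pm1)z$. The first two force $\dd y(v)=ay$ and $\dd z(v)=bz$ to first order at the origin, for some constants $a,b$. The last two then force both $a-b=1$ and $a-b=-1$.
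\end{example}

\begin{example}
Let $k=1$ and $\phi=\exp(-e^t/z^2)$, extended by zero to $z=0$. Then $|\partial_t\phi|=\phi\log(1/\phi)$, so the product in Proposition \ref{pro:shear} is log-Lipschitz. A section $v$ of $D$ with $\dd t(v)=1$ has $\dd y(v)=0$ on $y=0$, and $\dd y(v)=\partial_t\phi$ on $y=\phi$. As $\partial_t\phi/\phi$ is unbounded near the origin, $D$ is not even spanned by Lipschitz vector fields.
\end{example}

\subsection*{Products with prescribed regularity}

\begin{example}\label{ex:any}
Let $k=0$. Let $h(y)$ be any function which vanishes exactly at $y=0$ and is smooth elsewhere, and suppose that $h$ and each of its derivatives are bounded near $0$ by some power of $1/|y|$. Set
\[
 \chi=\tfrac12e^{-1/y^2},\qquad f=\chi h,\qquad g=-\frac{\chi h}{1-\chi}.
\]
Then $f$ and $g$ extend smoothly across $y=0$, where they are flat. For $y\neq0$ we have $f+g\neq0$ and $1/f+1/g=1/h$. By Lemma \ref{lem:product}, the two Poisson structures $\Lambda(f,0)$ and $\Lambda(g,0)$ have product $\Lambda(h,0)$.

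The choices $h=y^2$, $h=|y|$ and $h=\operatorname{sign}(y)$ give a smooth, a merely Lipschitz and a discontinuous product. In all three cases the factors have the same leaves and the same Taylor series at their singular points, and each factor induces Dirac structures on the leaves of the other.
\end{example}

\section{Sharpness of the Osgood condition}

To obtain counterexamples from the previous section, we need a $C^\infty$ solution of an equation without uniqueness, for an arbitrary modulus which is not Osgood.

\begin{lemma}\label{lem:psi}
Suppose that $\mu$ is not Osgood. Then there are a modulus $\nu\leqslant\mu$ and a smooth function $\psi:\R\to[0,\infty)$ such that:
\begin{enumerate}[a)]
\item $\nu$ is smooth on $(0,\infty)$, and $|\nu^{(p)}(r)|\leqslant C_p\,r^{-p}$ for all $p\geqslant0$;
\item $\psi'=\nu(\psi)$, and $\psi^{-1}(0)=(-\infty,0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
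Let $\mu_0$ be the modulus equal to $r\log^2r$ on $(0,e^{-2}]$ and constant afterwards. Then $\lambda=\min\{\mu,\mu_0\}$ is a bounded modulus, and it is not Osgood because $1/\lambda\leqslant1/\mu+1/\mu_0$. Choose a smooth $\kappa\geqslant0$, supported in $[\tfrac12,1]$ and of integral one, and put
\[
 \nu(r)=\int\lambda(rs)\,\kappa(s)\,\dd s=\int\lambda(s)\,\kappa(s/r)\,\frac{\dd s}{r}.
\]
The first expression shows that $\nu$ is a modulus with $\lambda/2\leqslant\nu\leqslant\lambda$. The second shows that it is smooth for $r>0$, with
\begin{equation}\label{eq:symbol}
 |\nu^{(p)}(r)|\leqslant C_p\,\lambda(r)\,r^{-p}.
\end{equation}
This proves a).

The map $r\mapsto\int_0^r\dd s/\nu(s)$ is a homeomorphism of $[0,\infty)$ and a diffeomorphism of $(0,\infty)$. Let $\psi$ be its inverse, extended by zero to $(-\infty,0]$. On $(0,\infty)$ we have $\psi'=\nu(\psi)$. By induction, for $p\geqslant1$ the derivative $\psi^{(p)}$ is there a finite sum of products $\nu^{(p_1)}(\psi)\cdots\nu^{(p_p)}(\psi)$ with $p_1+\cdots+p_p=p-1$. For small $\psi$, \eqref{eq:symbol} then gives
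\[
 |\psi^{(p)}|\leqslant C_p'\,\lambda(\psi)^p\,\psi^{1-p}\leqslant C_p'\,\psi\log^{2p}\psi .
\]
So every derivative of $\psi$ tends to zero at $0$. Hence $\psi$ is smooth on $\R$, and b) holds.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\mu$ be a modulus which is not Osgood.
\begin{enumerate}
\item For every $m\geqslant2$ there are graphs $L,R$ of Poisson structures on $\R^m$, with $L\star R$ of class $C^\mu$, and a smooth $L\star R$-path whose endpoints lie in different leaves of $L$ and in different leaves of $R$.
\item For every $m\geqslant3$ and every closed set $A\subset\R^{m-2}$ there are Dirac structures $L,R$ on $\R^m$, with $L\star R$ of class $C^\mu$, and leaves $X$ of $L$ and $Y$ of $R$ such that
\[
 X\cap Y=A\times\{0\}.
\]
These leaves do not meet cleanly unless $A=\varnothing$ or $A=\R^{m-2}$.
\item For every $m\geqslant4$ there are Poisson structures on $\R^m$ whose tangent product is of class $C^\mu$ and whose leaves do not meet cleanly.
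\end{enumerate}
\end{theorem}
\begin{proof}
Let $\nu$ and $\psi$ be given by Lemma \ref{lem:psi}.

\smallskip
\noindent\emph{Proof of 1.} Apply Example \ref{ex:any} to $h(y)=\nu(|y|)$. This function is of class $C^\mu$, because $\nu$ is subadditive and $\nu\leqslant\mu$. We obtain Poisson structures on $\R^2$ with product $\Lambda(h,0)$. Since $\psi'=h(\psi)$,
\[
 a(s)=\psi'(s)\,\partial_y+\dd z,\qquad 0\leqslant s\leqslant1,
\]
is a smooth $\Lambda(h,0)$-path over $c(s)=(\psi(s),0)$. It starts at the origin, which is a leaf of both factors, and ends in the half-plane $y>0$. For $m>2$, take the cartesian product with the zero Poisson structure on $\R^{m-2}$.

\smallskip
\noindent\emph{Proof of 2.} Let $k=m-2$. Choose a smooth function $\rho\geqslant0$ on $\R^k$ with zero set $A$, and put $\phi=\psi\circ\rho$. Then $\phi$ is smooth, has zero set $A$, and satisfies
\[
 |\dd\phi|=\nu(\phi)\,|\dd\rho|\leqslant|\dd\rho|\,\mu(\phi).
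\]
The Dirac structures $L$ and $R$ of Proposition \ref{pro:shear} therefore have a product of class $C^\mu$. Their leaves
\[
 X=\{y=0,\ z=0\},\qquad Y=\{y=\phi(t),\ z=0\}
\]
meet along $A\times\{0\}$, and they have the same tangent space at each common point. If they met cleanly, $A$ would be open in $\R^k$, as well as closed.

\smallskip
\noindent\emph{Proof of 3.} Suppose first that $m\geqslant4$ is even. Take $L$ and $R$ from item 2 with $A=\{0\}$, and let $\varpi$ be a constant symplectic form on $\R^k$. The Dirac structures $\mathcal R_\varpi(L)$ and $\mathcal R_\varpi(R)$ project onto $T^*\R^m$, so they are graphs of Poisson structures. They have the same leaves as $L$ and $R$, and their product is $\mathcal R_{2\varpi}(L\star R)$. For odd $m$, take the cartesian product of the example in dimension $m-1$ with the zero Poisson structure on $\R$.
\end{proof}

Theorems \ref{thm:clean} and \ref{thm:sharp} together prove Theorem B.

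\subsection*{Low dimensions}
The bounds on $m$ in Theorem \ref{thm:sharp} are optimal. For item 1 this is clear, since the only Dirac structures on a connected curve are $TM$ and $T^*M$. For the other two it follows from a parity argument. Define the {\bf excess} of $L$ and $R$ at $x$ to be
\[
 \varepsilon(x)=m-\dim\big(\pr_T(L_x)+\pr_T(R_x)\big).
\]

\begin{proposition}
If $\varepsilon(x)\leqslant1$, then $L\star R$ is smooth near $x$ exactly when the rank of $D=\pr_T(L\star R)$ has constant parity near $x$.

Consequently, if $L\star R$ is continuous, then the leaves meet cleanly whenever $m\leqslant2$, and also when $m=3$ and $L$ is Poisson.
\end{proposition}
\begin{proof}
The parity condition is necessary. Conversely,
\[
 \dim D=\dim\pr_T(L)+\dim\pr_T(R)-m+\varepsilon,
\]
and the first two terms on the right have locally constant parity. So if $\dim D$ has constant parity near $x$, so does $\varepsilon$. Being upper semicontinuous and at most $1$ at $x$, the excess is then constant near $x$, and $L\star R$ is smooth there.

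Now let $L\star R$ be continuous, and suppose that two leaves do not meet cleanly at $x$. By the first part and Theorem \ref{thm:clean}, $\varepsilon(x)\geqslant2$. By Lemma \ref{lem:clean} with $k=0$, $D_x\neq0$. Hence $m\geqslant\dim\pr_T(L_x)+2\geqslant3$. If $L$ is Poisson, then $\dim\pr_T(L_x)$ is even, and $m\geqslant4$.
\end{proof}

\subsection*{Real-analytic structures}
The function $\psi$ is flat at the origin, and this is unavoidable for moduli such as $r\log^2r$.

\begin{theorem}\label{thm:analytic}
Let $\mu$ be a modulus.
\begin{enumerate}
\item Suppose that $\liminf_{r\to0}\mu(r)/r^\sigma=0$ for every $\sigma<1$. If a tangent product of real-analytic Dirac structures is of class $C^\mu$, then it is locally Lipschitz, and all the conclusions of Theorem \ref{thm:clean} hold.
\item Otherwise, for every $m\geqslant3$ there are polynomial Dirac structures on $\R^m$ whose product is of class $C^\mu$ and whose leaves do not meet cleanly.
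\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Proof of 1.} Work on a closed coordinate cube, near which the factors have analytic frames. Let $\Pi(p)$ be the Euclidean orthogonal projection of $\R^{2m}$ onto the fibre of the product at $p$. It is a semialgebraic function of the values of the frames at $p$. Hence $\Pi$ and
\[
 w(r)=\sup\{|\Pi(p)-\Pi(q)| : |p-q|\leqslant r\}
\]
are globally subanalytic. A globally subanalytic function of one variable either vanishes for small $r>0$, or is asymptotic to $cr^\sigma$ as $r\to0^+$, with $c\neq0$ and $\sigma$ rational \cite{vdD}. Since $w\leqslant C\mu$, the hypothesis excludes $\sigma<1$. So $\Pi$ is Lipschitz.

\smallskip
\noindent\emph{Proof of 2.} Now $\mu(r)\geqslant cr^\sigma$ for small $r$, with $c>0$ and $\sigma<1$. Choose an integer $p\geqslant1$ with $1-\tfrac1{2p}\geqslant\sigma$, and let $\phi=t_1^{2p}$. On compact sets,
\[
 |\dd\phi|=2p\,\phi^{1-\frac1{2p}}\leqslant C\mu(\phi),
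\]
so Proposition \ref{pro:shear} applies. The leaves $\{y=z=0\}$ and $\{y=t_1^{2p},\ z=0\}$ do not meet cleanly.
\end{proof}

\section{Simultaneous splittings}

When $L\star R$ is smooth, Theorem \ref{thm:clean} straightens the leaves of $L$ and $R$ by a single diffeomorphism. We now examine whether the same can be done for $L$ and $R$ themselves. As before, $D=\pr_T(L\star R)$.

\begin{definition}
Dirac structures $L$ and $R$ {\bf split simultaneously} at $x$ if, on a neighborhood $U$ of $x$,
\[
 L=\mathcal R_{\beta_L}\,p^!(L'),\qquad R=\mathcal R_{\beta_R}\,p^!(R'),
\]
where $p:U\to N$ is a submersion with fibres of dimension $\dim D_x$, $L'$ and $R'$ are Dirac structures on $N$, and $\beta_L,\beta_R$ are closed two-forms on $U$.
\end{definition}

For $R=TM$ this is always possible, by the splitting theorem \cite{Blohmann,BLM}. Let $\mathscr F_L$ denote the module of germs at $x$ of vector fields $\pr_T(a)$, where $a$ is a smooth section of $L$. The first item below is obtained by running the usual proof of the splitting theorem for both structures at once.

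\begin{theorem}\label{thm:split}
\begin{enumerate}
\item $L$ and $R$ split simultaneously at $x$ exactly when every vector in $D_x$ is the value at $x$ of an element of $\mathscr F_L\cap\mathscr F_R$. This is the case if $\pr_T(L)+\pr_T(R)$ has constant rank near $x$.
\item There are real-analytic Dirac structures on $\R^3$ whose tangent product is Dirac, and which do not split simultaneously at the origin.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Proof of 1.} Given a simultaneous splitting, the vector fields tangent to the fibres of $p$ lie in $\mathscr F_L\cap\mathscr F_R$. Their values at $x$ fill $D_x$, by dimension.

For the converse we use induction on $\dim D_x$; if it is zero, take $p=\mathrm{id}$. Otherwise choose $u\in\mathscr F_L\cap\mathscr F_R$ with $u_x\neq0$, and a flow box $p:I\times N\to N$ in which $u=\partial_s$ and $x\in\{0\}\times N$. Let $u+\xi$ be a section of $L$. By isotropy $\iota_u\xi=0$, so the one-form
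\[
 \eta_{(s,y)}=\int_0^s\xi_{(s',y)}\,\dd s'
\]
satisfies $\iota_u\dd\eta=\xi$. Thus $u$ is a section of the Dirac structure $\mathcal R_{-\dd\eta}(L)$. That structure is then invariant under the flow of $u$, and so it equals $p^!(L')$ for a Dirac structure $L'$ on $N$. In the same way, $R$ is a gauge transform of some $p^!(R')$ by an exact form.

The space $\pr_T(L'\star R')_{p(x)}=p_*D_x$ has dimension $\dim D_x-1$. If $v\in\mathscr F_L\cap\mathscr F_R$, then $p_*(v|_{\{0\}\times N})\in\mathscr F_{L'}\cap\mathscr F_{R'}$. So $L'$ and $R'$ split simultaneously by induction. Composing the two submersions and adding the two-forms splits $L$ and $R$. The last assertion follows from the description of the sections of $L\star R$ recalled in Section 2.

\smallskip
\noindent\emph{Proof of 2.} Take $k=1$, $f_0=z^2e^y$ and $\phi=tz$, that is,
\[
 L=\Lambda(z^2e^y,0),\qquad R=\Lambda(z^2e^{y-tz},\,z\,\dd t).
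\]
By Lemma \ref{lem:product},
\[
 L\star R=\Lambda\left(\frac{z^2e^y}{1+e^{tz}},\ \frac{z\,\dd t}{1+e^{-tz}}\right),
\]
which is smooth, and hence Dirac. At the origin $D_0=\langle\partial_t\rangle$, while
\[
 \mathscr F_L=\langle\partial_t,\ z^2\partial_y,\ z^2\partial_z\rangle,\qquad
 \mathscr F_R=\langle\partial_t+z\partial_y,\ z^2\partial_y,\ z^2\partial_z\rangle .
\]
If $a\partial_t+b\partial_y+c\partial_z$ lies in both modules, then $z^2$ divides $b$ and $b-az$, so $a$ vanishes on $z=0$. By item 1, there is no simultaneous splitting.
\end{proof}

\begin{remark}
In this example the transverse pair changes type along a single leaf of $L\star R$, the $t$-axis. On the slice $t=t_0$, the two factors induce the Poisson structures with coefficients $z^2e^y$ and $z^2e^{y-t_0z}$. Their germs at the origin of the slice coincide for $t_0=0$, and for no other $t_0$.
\end{remark}

\end{document}
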